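\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Opt}{\mathbf{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prb}{\mathbb{P}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\title{Tight Bounds for the Price of Stability of\\ Simultaneous First Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Price of Anarchy of simultaneous first-price auctions is $e/(e-1)$ for
fractionally subadditive (XOS) bidders and $2$ for subadditive bidders. The
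lower bounds, due to Christodoulou, Kov\'acs, Sgouritsa and Tang, exhibit
\emph{one} inefficient mixed Nash equilibrium. We show that the same losses can
occur in \emph{every} mixed Nash equilibrium. Thus the Price of Stability is
exactly $e/(e-1)$ for XOS valuations and exactly $2$ for subadditive valuations.

Our main construction is a full information XOS instance that has an exact
equilibrium, and in which no equilibrium obtains more than a $1-1/e+o(1)$
fraction of the optimal welfare. Both properties hold for all tie-breaking rules
given by fixed or random priorities on each item.

Finally, we apply the method to submodular valuations, and obtain an instance in
which no equilibrium exceeds a $0.782$ fraction of the optimum. The exact
constant for this class remains open.
\end{abstract}

\section{Introduction}

In a \emph{combinatorial auction}, $m$ indivisible items are to be divided among
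$n$ bidders who have values for bundles. The usual objective is the \emph{social
welfare}, the total value of the bidders for what they receive. Mechanisms that
reach the optimum truthfully need too much communication to be practical, so
sellers use simple formats and leave the rest to competition.

Such a format is judged by its equilibria. The \emph{price of anarchy (PoA)}
compares the optimum with the worst equilibrium, and the \emph{price of
stability (PoS)}~\cite{ADK08} compares it with the best one. If only the PoA is
large, the loss is a matter of coordination: a seller who can suggest strategies
to the bidders may avoid it. If the PoS is large, there are markets in which no
suggestion helps.

\paragraph{Item bidding}
We study \emph{simultaneous first-price auctions (FPAs)}, where each item goes
to its highest bidder at the price he offered. Their PoA is at most $e/(e-1)$ for
XOS valuations~\cite{ST13} and at most $2$ for subadditive
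valuations~\cite{FFGL13}. Christodoulou, Kov\'acs, Sgouritsa and
Tang~\cite{CKST16} proved that both bounds are attained by mixed Nash equilibria
with full information.

Their $e/(e-1)$ instance says nothing about the best equilibrium. Its valuations
are OXS, so it has Walrasian prices~\cite{KC82}, and hence a fully efficient pure
equilibrium for suitable tie-breaking~\cite{Bik99,HKMN11}. This leaves the
possibility that every market with XOS bidders has some equilibrium much better
than the worst-case guarantee.

\paragraph{Our Contribution}
We rule this out. Our main result (Theorem~\ref{thm:xos}) is that the PoS of FPAs
with XOS valuations is exactly $e/(e-1)$. The instance has an exact mixed
equilibrium under every priority tie-breaking rule, and under every such rule all
of its equilibria are asymptotically as bad as the upper bound of~\cite{ST13}
permits. For subadditive valuations we show by a short argument that the PoS is
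exactly $2$ (Theorem~\ref{thm:sa}). Full information is a special case of
independent priors, and the upper bounds hold for Bayesian Nash equilibria, so
the Bayesian PoS has the same two values.

The XOS instance has many levels of players, with sizes that decrease rapidly
from one level to the next. The optimum gives each player a set of items called
his \emph{home}. A player slightly prefers certain \emph{slices} of the homes of
larger players, but slices overlap like random sets, and one slice per player
covers only about a $1-1/e$ fraction of the items. The work lies in showing that
homes are of little use in \emph{any} equilibrium. We prove that a small player
can outbid the owner of a large home on a slice and obtain, per item, almost the
terms that the owner obtains. He therefore does not rely on his own home if it
offers similar terms. The relevant terms are described by two numbers in $[0,1]$,
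so by the pigeonhole principle only a bounded number of levels rely on their
homes. The argument needs no description of the equilibria, and it covers players
who bid on many bundles at once or place high bids that never win.

The strongest statement one could hope for is a PoS of $e/(e-1)$ already for
submodular valuations. We do not obtain it. We show that there are coverage
valuations for which every equilibrium loses a factor of at least $1.278$
(Theorem~\ref{thm:sm}). This holds for real bids and on all sufficiently fine bid
grids, but for this instance we prove existence of equilibria only on grids.
Remark~\ref{rem:open} explains why our method cannot reach $e/(e-1)$ here.

\paragraph{Related Work}
The PoA of item bidding was first studied in~\cite{CKS08}; see~\cite{RST17} for a
survey. Roughgarden~\cite{Rou14} derived PoA lower bounds for general simple
auctions from communication complexity. Like the construction of~\cite{CKST16},
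his method produces one bad (approximate) equilibrium.

The closest results on the best equilibrium are the following. Hassidim, Kaplan,
Mansour and Nisan~\cite{HKMN11} proved that the PoS of FPAs is
$\Omega(\sqrt{m/\log m})$ for general valuations. Their AND-OR game, whose
equilibria are studied further in~\cite{HKMN12}, depends on strong
complementarities. The subadditive instance of~\cite{CKST16} is a variant of it,
and our Theorem~\ref{thm:sa} is the corresponding variant of their bound. Jin and
Lu~\cite{JL23} determined the PoS for a single item in the Bayesian setting. It
is $e^2/(e^2-1)$ for independent values, equal to the PoA~\cite{JL22}, and
$e/(e-1)$ for correlated values. With full information a single item is always
allocated efficiently~\cite{CKST16,FLN16}. We know of no earlier PoS lower bound
above $1$ for complement-free valuations with full information.
Table~\ref{tbl} summarizes the bounds.

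\begin{table}[t]
\centering
\caption{Mixed Nash equilibria of FPAs with full information.\label{tbl}}
\smallskip
\begin{tabular}{|l|cr|cr|}
\hline
Valuations & \multicolumn{2}{c|}{PoA} & \multicolumn{2}{c|}{PoS}\\ \hline\hline
Subadditive & $2$ & \cite{FFGL13,CKST16} & $2$ & [Theorem~\ref{thm:sa}]\\
XOS & $e/(e-1)$ & \cite{ST13,CKST16} & $e/(e-1)$ & [Theorem~\ref{thm:xos}]\\
Submodular & $e/(e-1)$ & \cite{ST13,CKST16} & $\ge 1.278$ (grid bids) & [Theorem~\ref{thm:sm}]\\
OXS & $e/(e-1)$ & \cite{ST13,CKST16} & $1$ & \cite{KC82,Bik99}\\ \hline
\end{tabular}
\end{table}

We borrow several ingredients. Grids of items, their slices, the bid distribution
in Lemma~\ref{lem:exist}, and the use of a dummy bidder as a reserve price come
from~\cite{CKST16}. The $1-1/e$ covering bound is the one behind the integrality
gap of the configuration LP for XOS valuations (see~\cite{Fei09}). Submodular
functions of the product form used in Section~\ref{sec:sm} appear
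in~\cite{FV10,MSV08}, and $0.782$ is the constant in an integrality gap of Feige
and Vondr\'ak~\cite{FV10}.

\paragraph{Organization of the paper}
Section~\ref{sec:pre} fixes the model. Sections~\ref{sec:xos}, \ref{sec:sm}
and~\ref{sec:sa} treat XOS, submodular and subadditive valuations, in this order.

\section{Preliminaries}
\label{sec:pre}

Each player $k$ has a commonly known valuation $v_k$ on sets of items, which is
monotone and has $v_k(\emptyset)=0$. An allocation $(W_k)_k$ has welfare
$\sum_k v_k(W_k)$, and $SW(\Opt)$ denotes the maximum welfare. In an FPA every
player submits a non-negative bid for every item. His utility is his value for
the items that he wins, minus his bids for them.

Ties are resolved by a \emph{priority rule}. Each item has its own ordering of
the players, fixed or random, and these orderings are independent of each other
and of the bids. A bid \emph{beats} another if it is larger, or if it is equal
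and its bidder comes first in the ordering. The bid that beats all others wins.
Uniformly random tie-breaking and the rules in the lower bounds of~\cite{CKST16}
are of this kind. We do not consider rules that let a tie on one item depend on
the bids for other items.

\subsection{Bidding strategies, Nash equilibria, and the price of stability}

A mixed strategy $B_k$ is a distribution over bid vectors. A profile
$\B=(B_k)_k$ of independent mixed strategies is a \emph{mixed Nash equilibrium},
or simply an equilibrium, if no player can increase his expected utility by
changing his strategy. In that case $B_k$-almost every bid vector is a best
response to $\B_{-k}$. We write $SW(\B)$ for the expected welfare.

For valuations that admit an equilibrium under some priority rule, the
\emph{price of stability} is $SW(\Opt)/\sup SW(\B)$. Here the supremum is over
all priority rules and all of their equilibria. The PoS of a class of valuations
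is the supremum of this ratio over such instances from the class. Bids are real
numbers unless we say that they are restricted to a grid. We use the following
upper bounds.

\begin{theorem}[\cite{ST13,FFGL13}]\label{thm:upper}
Every equilibrium $\B$ of an FPA satisfies $SW(\B)\ge(1-1/e)\,SW(\Opt)$ if the
valuations are XOS, and $SW(\B)\ge SW(\Opt)/2$ if they are subadditive.
\end{theorem}

\subsection{Types of valuations}

A valuation $v$ is

\smallskip
\noindent-- \emph{OXS}, if $v(W)$ is the maximum weight of a matching of the
items of $W$ in a fixed weighted bipartite graph;

\noindent-- a \emph{coverage} valuation, if $v(W)$ is a constant times the
probability that $W$ meets a certain random set of items;

\noindent-- \emph{submodular}, if $v(W\cup W')+v(W\cap W')\le v(W)+v(W')$ for all
$W,W'$;

\noindent-- \emph{fractionally subadditive (XOS)}, if it is a maximum of
non-negative additive functions;

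\noindent-- \emph{subadditive}, if $v(W\cup W')\le v(W)+v(W')$ for all $W,W'$.

\smallskip\noindent
OXS and coverage valuations are submodular, submodular valuations are XOS, and
XOS valuations are subadditive.

\section{Fractionally subadditive valuations}
\label{sec:xos}

In this section we prove our main result.

\begin{theorem}\label{thm:xos}
For every $\gamma>0$ there are XOS valuations such that, under every priority
rule, the FPA has a mixed Nash equilibrium, and every mixed Nash equilibrium $\B$
satisfies
\[
SW(\B)\le\Big(1-\frac1e+\gamma\Big)SW(\Opt).
\]
Hence the PoS of FPAs with XOS valuations is exactly $\frac{e}{e-1}$.
\end{theorem}

We set up the construction so that it also serves for Section~\ref{sec:sm}. We
make no attempt to keep it small.

\subsection{The Construction}
\label{sec:construction}

Fix $\eps\in(0,1/2)$, and put
\[
r=\Big(\frac{\eps^2}{40}\Big)^2,\qquad
\sigma=\frac r{256},\qquad
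R=\Big\lceil\frac1{\sqrt r}\Big\rceil,\qquad
C=\Big\lceil\frac4{\eps^2}\Big\rceil^2,\qquad
L=\Big\lceil\frac C\eps\Big\rceil .
\]
Let $M$ be a multiple of $R$ so large that
\begin{equation}\label{eq:M}
\frac{2R^2}{M}\le\sigma^2\qquad\text{and}\qquad \frac1{Mr}<\frac\eps C,
\end{equation}
and let $N_t=M^{3^t}$ for $0\le t\le L$. We write $\avg$ for the uniform average
over a finite set.

\paragraph{Players}
There are two \emph{dummy} players, and $N_t$ \emph{real} players on each level
$t=1,\dots,L$. A player $k$ of level $t$ has \emph{size} $w_k=1/N_t$, so the
sizes add up to $L$. For each $0\le s<t$ we split level $t$ into $RN_s$ groups of
equal cardinality, called \emph{$s$-teams}.

\paragraph{Items}
The items form disjoint \emph{blocks}, with $N_s$ blocks on each level
$s=0,\dots,L-1$. A block of level $s$ is a copy of the grid
\[
\prod_{T}\,(T\times[R]),
\]
where $T$ ranges over the $s$-teams of all levels $t>s$. It has weight $1/N_s$,
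divided equally among its items. We denote weight by $\mu$; the total weight is
$L$.

For $1\le s\le L-1$ we match the blocks of level $s$ with the players of level
$s$. The block of player $k$ is his \emph{home} $H_k$, and he is the \emph{owner}
of its items. Blocks of level $0$ have no owner, and players of level $L$ have no
home.

Each coordinate of an item $j$ names a player, whom we call a \emph{visitor} of
$j$. All players other than the owner and the visitors, including the dummies,
are \emph{strangers} to $j$. Let $H$ be a block of level $s$, let $k$ be a player
of level $t>s$, and let $\ell\in[R]$. The \emph{slice} $S(k,H,\ell)$ consists of
the items of $H$ whose coordinate for the team of $k$ equals $(k,\ell)$. This
coordinate has $N_t/N_s$ possible values. Therefore every slice of $k$ has weight
$w_k$, as does his home. His home and his slices are pairwise disjoint.

\paragraph{Valuations}
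Let $\oplus$ be one of the following two operations on $[0,1]$:
\[
x\oplus z=\max\{x,z\}\quad\text{(XOS instance)},\qquad
x\oplus z=1-(1-x)(1-z)\quad\text{(coverage instance)}.
\]
For a set $W$ of items put $x_S(W)=|W\cap S|/|S|$. A real player $k$ has the
valuation
\[
v_k(W)=w_k\cdot\Big(\big((1-\eps)\,x_{H_k}(W)\big)\oplus Z_k(W)\Big),
\qquad\text{where}\qquad
Z_k(W)=\bigoplus_{S\text{ slice of }k}x_S(W).
\]
On level $L$ this is read as $v_k=w_kZ_k$. Each dummy has the additive valuation
$r\mu(W)$. With the first operation all valuations are XOS. Giving every home to
its owner shows that in both instances
\begin{equation}\label{eq:opt}
SW(\Opt)\ge(1-\eps)(L-1)\ge(1-\eps)^2L .
\end{equation}

For both operations, $x\mapsto x\oplus z$ is convex, non-decreasing and
$1$-Lipschitz, and $0\oplus z=z$. Moreover, if $Z_k^{-S}$ is defined like $Z_k$
but without the slice $S$, then
\begin{equation}\label{eq:marg}
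\sum_S\big(Z_k-Z_k^{-S}\big)\le1 .
\end{equation}
For the maximum, at most one term is nonzero. For the other operation, the terms
$x_S\prod_{S'\ne S}(1-x_{S'})$ are probabilities of disjoint events.

\paragraph{Units}
From now on we measure bids per unit of weight: a bid $z$ for item $j$ is an
offer to pay $z\mu(j)$. When we analyze a real player $k$, we divide his value,
payment and utility by $w_k$. Thus on his home or on a slice $S$ he pays
$\avg_{j\in S}b_j\mathbf 1[k\text{ wins }j]$.

\medskip
We need three properties of the grids.

\begin{lemma}\label{lem:var}
Let $S$ be the home or a slice of $k$, and let the players bid independently. For
$j\in S$, let $I_j\in[0,1]$ be determined by the ordering for $j$ and the bids of
the visitors of $j$ other than $k$. Then $\Var(\avg_{j\in S}I_j)\le\sigma^2$.
\end{lemma}

\begin{proof}
If $j$ and $j'$ have no common visitor other than $k$, then $j\ne j'$, and $I_j$
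and $I_{j'}$ are independent. Let $s$ be the level of the block that contains
$S$. Two independent uniform items of $S$ have the same visitor from a team
$T\not\ni k$ with probability $1/|T|$. So the variance is at most
\[
\sum_T\frac1{|T|}=\sum_{t>s}\frac{(RN_s)^2}{N_t}\le\frac{2R^2N_s^2}{N_s^3}
\le\frac{2R^2}M\le\sigma^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sample}
Let $H$ be a block of level $s$, let $f:H\to[0,1]$ have average $\bar f$, and let
$t>s$. For a player $k$ of level $t$, let $\bar f_k$ be the average of $f$ over
the union of his $R$ slices in $H$. Then fewer than $(\eps/C)N_t$ of these
players have $\bar f_k<\bar f-\sqrt r$.
\end{lemma}

\begin{proof}
Take a uniform item $j\in H$. For an $s$-team $T$ of level $t$, let
$\phi_T=\bar f_k-\bar f$, where $k$ is the visitor of $j$ from $T$. This is the
conditional expectation of $f(j)-\bar f$ given that visitor. The $\phi_T$ are
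independent and have mean zero, so Bessel's inequality gives
$\sum_T\E[\phi_T^2]\le\Var f\le1$. There are $RN_s\ge M$ teams, all of the same
cardinality, and hence $\avg_k(\bar f_k-\bar f)^2\le1/M$. Now apply Markov's
inequality and~\eqref{eq:M}.
\end{proof}

\begin{lemma}\label{lem:cover}
Select at most $J<R$ slices of each real player, and let the weights of the
selected slices add up to $\lambda L$. Then their union has weight at most
$L\big(1-e^{-\lambda/(1-J/R)}\big)$.
\end{lemma}

\begin{proof}
In a block $H$, let $p_{H,T}$ be the fraction of items covered by the selected
slices of team $T$. Then $p_{H,T}\le J/R$. Different teams correspond to
different coordinates, so the uncovered fraction of $H$ is
\[
\prod_T(1-p_{H,T})\ge\exp\Big(-\frac{\sum_Tp_{H,T}}{1-J/R}\Big).
\]
Since $\sum_H\mu(H)=L$ and $\sum_H\mu(H)\sum_Tp_{H,T}=\lambda L$, the lemma
follows from Jensen's inequality.
\end{proof}

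\subsection{Existence of an Equilibrium}

Utilities are discontinuous in the bids, and the general existence
theorem~\cite{SZ90,HKMN11} uses tie-breaking rules that may depend on all the
bids. We therefore give an equilibrium explicitly. On each item it is the
equilibrium of~\cite{CKST16} with a small reserve price.

\begin{lemma}\label{lem:exist}
The XOS instance has a mixed Nash equilibrium under every priority rule.
\end{lemma}

\begin{proof}
Let $u=(1-r)(1-1/R)^{R-1}$, and note that $u\ge(1-r)/e\ge1/4$. The function
\[
G(x)=R\Big(\frac u{1-x}\Big)^{\frac1{R-1}}-(R-1),\qquad x\in[r,1-u],
\]
is a continuous distribution function. For each $s$, distribute the $RN_s$
$s$-teams of level $s+1$ among the blocks of level $s$, with $R$ teams per block.
Both dummies bid $r$ for every item. A real player $k$ whose team is assigned to
$H$ draws $\ell\in[R]$ uniformly and $x$ from $G$. He bids $x$ on $S(k,H,\ell)$
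and $0$ elsewhere.

Each dummy gets utility $0$ and cannot do better, because the other dummy bids
$r$. Every item has exactly $R$ \emph{active} visitors, those from the teams
assigned to its block. Each of them bids above $r$ for it with probability $1/R$.
A bid $x\in(r,1-u]$ of an active visitor wins with probability
\[
\Big(1-\frac1R+\frac{G(x)}R\Big)^{R-1}=\frac u{1-x},
\]
so every real player has utility $u$. The same bid by another real player wins
with no larger probability. Consequently, any bid $x>r$ by a real player
satisfies
\begin{equation}\label{eq:item}
(1-x)\,\Prb[\text{win}]\le u\qquad\text{and}\qquad
\Prb[\text{win}]\ge(1-1/R)^R\ge1/4 .
\end{equation}

Consider a deviation of a real player. A bid below $r$ never wins. A bid equal to
$r$ acts either as $0$ or as the limit of bids $x\downarrow r$, depending only on
the ordering for that item. So we may assume that every bid is $0$ or exceeds
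$r$. For each slice $S$, let $n_S$ be the fraction of $S$ with a positive bid and
$Y_S$ the fraction won. For the home define $n_S$ and $Y_S$ in the same way, but
multiplied by $1-\eps$. The player's value is $\max_SY_S$. By~\eqref{eq:item} we
have $Y_S\le n_S\le4\E Y_S$, and the expected payment $c_S$ on $S$ satisfies
\[
c_S\ge rn_S/4\qquad\text{and}\qquad \E Y_S-c_S\le u .
\]
Also $\Var Y_S\le\sigma^2$, by Lemma~\ref{lem:var}.

Let $S_1$ maximize $\E Y_S$. If $\E Y_{S_1}\le1/16$, then the value never exceeds
$1/4\le u$. Otherwise we show that $\E(Y_S-Y_{S_1})^+\le c_S$ for all $S\ne S_1$.
If $n_S\le1/32$, Chebyshev's inequality gives
\[
\E(Y_S-Y_{S_1})^+\le n_S\,\Prb[Y_{S_1}<1/32]\le1024\,\sigma^2n_S\le rn_S/4 .
\]
If $n_S>1/32$, then $\E(Y_S-Y_{S_1})^+\le2\sigma\le rn_S/4$. Since
$\max_SY_S\le Y_{S_1}+\sum_{S\ne S_1}(Y_S-Y_{S_1})^+$, the utility of the
deviation is at most $\E Y_{S_1}-c_{S_1}\le u$.
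\end{proof}

\subsection{Outbidding the Owner}

We now show that homes contribute almost nothing to any equilibrium. The proof
applies to both instances, and also to restricted sets of bids. Call the set of
allowed bids for an item \emph{fine} if it contains $0$ and meets $(x,x+r]$ for
every $x\in[0,1]$. All bids in this subsection are allowed bids.

\begin{lemma}\label{lem:key}
Consider either instance, any priority rule, and a fine set of bids for each
item. If $\B$ is an equilibrium and $(W_k)_k$ is the resulting random allocation,
then
\[
SW(\B)\le\E\Big[\sum_{k\text{ real}}w_kZ_k(W_k)\Big]+4\eps L .
\]
\end{lemma}

We fix $\B$ and prove the lemma in four claims, after some preparation.

\paragraph{Removing the strangers}
Almost surely, no item is won by a stranger with a bid above $r$. Indeed, if such
a bid wins with positive probability, then replacing it by $0$ strictly increases
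the stranger's utility. Call a bid vector $b$ of player $k$ \emph{regular} if it
is a best response and, when $k$ plays $b$ against $\B_{-k}$, almost surely no
stranger wins an item with a bid above $r$. By Fubini's theorem, $B_k$-almost
every $b$ is regular.

Let $k$ be a player with a home, and let $j\in H_k$. Denote by $\omega_j(z)$ the
probability that a bid $z$ of $k$ beats the bids of all visitors of $j$. This is
non-decreasing in $z$. Call a bid $z>r$ \emph{safe} for $j$ if, almost surely, no
stranger beats both $z$ and all the visitors. With a safe bid, $k$ almost surely
wins $j$ exactly when he beats the visitors. So Lemma~\ref{lem:var} applies to
the fraction of his home that he wins with safe bids.

For each item fix a bid $r_j\in(r,2r]$. For regular $b$ and $j\in H_k$, put
$\hat b_j=\max\{b_j,r_j\}$. This bid is safe. For if a stranger beats $\hat b_j$
and all the visitors, then under $b$ the item is won by a stranger with a bid
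above $r$. Raising the home bids to $\hat b_j$ does not lower the value of $k$,
and it increases his payment by at most $2r$.

\paragraph{The marginal value of a home}
Fix a regular $b$. Let $Z$ be the random value of $Z_k$ when $k$ plays $b$, and
let $P$ be his expected payment for items outside $H_k$. Neither depends on his
home bids. Put
\[
q(b)=\avg_{j\in H_k}\omega_j(\hat b_j),\qquad a=(1-\eps)q(b),
\]
and let $D\in[0,1]$ be the right derivative of $x\mapsto x\oplus Z$ at $a$. It is
a random variable, as $Z$ is. Define
\[
\theta(b)=\E D,\qquad h(b)=\theta(b)q(b),\qquad
\Gamma(b)=\avg_{j\in H_k}\big((1-\eps)\theta(b)-\hat b_j\big)\,\omega_j(\hat b_j).
\]
One can think of $(1-\eps)\theta(b)$ as the marginal value of a home item, and of
$\Gamma(b)$ as the surplus that $k$ draws from his home.

\begin{claim}\label{cl:lin}
Let $b$ be regular.
\begin{enumerate}
\item[(i)] The expected value of $k$ under $b$ is at most $\E Z+h(b)+r$.
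\item[(ii)] Let $X\in[0,1]$ be a random variable, determined by the other
players' bids and the orderings, with $\Var X\le\sigma^2$. If $k$ has a deviation
with utility at least $\E[X\oplus Z]-P-c$, then
$\theta(b)\E X-c\le\Gamma(b)+4r$.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:var} and the Lipschitz property, the expected value with the
raised bids $\hat b_j$ is at most $\E[a\oplus Z]+\sigma$. Convexity gives
$a\oplus Z\le Z+Da$, and (i) follows. It also follows that the utility of $b$ is
at most
\[
\E[a\oplus Z]+\sigma-P-\avg_j\hat b_j\,\omega_j(\hat b_j)+2r .
\]
On the other hand, by convexity and $0\le D\le1$,
\[
\E[X\oplus Z]\ge\E[a\oplus Z]+\E[D(X-a)]
\ge\E[a\oplus Z]+\theta(b)(\E X-a)-\sigma .
\]
Since $b$ is a best response, we obtain $\theta(b)\E X-c\le\Gamma(b)+2\sigma+2r$.
\end{proof}

For $\lambda\in[0,1]$ and $j\in H_k$, define
\[
\beta_{kj}(\lambda)=\max\Big\{0,\ \sup_{z\text{ safe for }j}(\lambda-z)\,\omega_j(z)\Big\},
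\qquad
\beta_k(\lambda)=\avg_{j\in H_k}\beta_{kj}(\lambda).
\]
The function $\beta_k:[0,1]\to[0,1]$ is convex, non-decreasing and $1$-Lipschitz.
For regular $b$, define the \emph{regret} on item $j$ by
\[
\rho_j(b)=\beta_{kj}\big((1-\eps)\theta(b)\big)
-\big((1-\eps)\theta(b)-\hat b_j\big)\,\omega_j(\hat b_j).
\]
It is non-negative because $\hat b_j$ is safe. Finally, put
\[
\theta_k=\sup\{\theta(b):b\text{ regular}\},\qquad h_k=\E_{b\sim B_k}h(b).
\]

\begin{claim}\label{cl:gap}
Every regular $b$ satisfies $\avg_j\rho_j(b)\le4r$. Moreover,
\[
\beta_k(\theta_k)-\beta_k\big((1-\eps)\theta_k\big)\ge\eps h_k-4r .
\]
\end{claim}

\begin{proof}
Let $k$ change only his home bids, using safe bids $z_j$ on some items and $0$ on
the rest. Apply Claim~\ref{cl:lin}(ii), where $X$ is $1-\eps$ times the fraction
of $H_k$ on which the safe bids beat the visitors, and $c$ is the expected
payment for these items. Taking the supremum over such deviations gives
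\[
\beta_k\big((1-\eps)\theta(b)\big)\le\Gamma(b)+4r,
\]
which is the first assertion. Using the bids $\hat b_j$ in the definition of
$\beta_k$, we also have $\beta_k(\theta(b))\ge\Gamma(b)+\eps h(b)$. So the
function $g(\lambda)=\beta_k(\lambda)-\beta_k((1-\eps)\lambda)$ satisfies
$g(\theta(b))\ge\eps h(b)-4r$. Since $\beta_k$ is convex and non-decreasing, $g$
is non-decreasing. Hence $g(\theta_k)\ge\eps h(b)-4r$ for every regular $b$, and
we take the expectation.
\end{proof}

An owner has the advantage that he does not compete against his own bids. The
next claim shows that this advantage is negligible: there are bids that almost
always exceed his, and are still nearly optimal for a marginal value of
$\theta_i$.

\begin{claim}\label{cl:top}
For every player $i$ with a home, there are a set $H'\subseteq H_i$ and bids
$y_j\in(r,\theta_i)$, $j\in H'$, with the following properties.
\begin{enumerate}
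\item[(i)] For $j\in H'$, player $i$ bids at least $y_j$ for $j$ with probability
at most $\sqrt r$.
\item[(ii)] Let $f(j)=(\theta_i-y_j)\,\Prb[\text{all visitors of $j$ bid less than }y_j]$
on $H'$, and $f(j)=0$ on $H_i\setminus H'$. Then
$\avg_{j\in H_i}f(j)\ge\beta_i(\theta_i)-6\sqrt r$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\bar\rho_j=\E_{b\sim B_i}\rho_j(b)$, so that $\avg_j\bar\rho_j\le4r$. For
(ii) it suffices to achieve
\begin{equation}\label{eq:fj}
f(j)\ge\beta_{ij}(\theta_i)-2r-\bar\rho_j/\sqrt r\qquad\text{for all }j\in H_i .
\end{equation}
Let $H'$ consist of the items for which the right-hand side is positive, and fix
$j\in H'$. Choose a quantile $\tau$ with
\[
\Prb_{b\sim B_i}[\hat b_j>\tau]\le\sqrt r\le\Prb_{b\sim B_i}[\hat b_j\ge\tau].
\]
As $\rho_j\ge0$, there is a regular $b$ with $\hat b_j\ge\tau$ and
$\rho_j(b)\le\bar\rho_j/\sqrt r$. Choose also a safe $z$ with
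$(\theta_i-z)\omega_j(z)\ge\beta_{ij}(\theta_i)-r$, and let
$z'=\max\{z,\hat b_j\}$. We claim that
\[
(\theta_i-z')\,\omega_j(z')\ge(\theta_i-z)\,\omega_j(z)-\rho_j(b).
\]
This is trivial if $z'=z$. Otherwise put $\lambda=(1-\eps)\theta(b)\le\theta_i$,
and add the inequalities
\[
(\lambda-\hat b_j)\,\omega_j(\hat b_j)\ge(\lambda-z)\,\omega_j(z)-\rho_j(b),
\qquad
(\theta_i-\lambda)\,\omega_j(\hat b_j)\ge(\theta_i-\lambda)\,\omega_j(z).
\]
Therefore
\[
(\theta_i-z')\,\omega_j(z')\ge\beta_{ij}(\theta_i)-r-\bar\rho_j/\sqrt r>r ,
\]
and in particular $z'+r<\theta_i$. Take a bid $y_j\in(z',z'+r]$. Property (i)
holds because $y_j>\tau$ and $\hat b_j\ge b_j$. All visitors bid less than $y_j$
with probability at least $\omega_j(z')$. So
$f(j)\ge(\theta_i-z'-r)\,\omega_j(z')$, which gives~\eqref{eq:fj}.
\end{proof}

Next, a smaller player gives up his home and uses these bids on one of his
slices.

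\begin{claim}\label{cl:move}
Let $i$ and $k$ be players with homes, of levels $s<t$ respectively. Let $f$ be
the function of Claim~\ref{cl:top} for $i$, and let $\bar f_k$ be its average
over the slices of $k$ in $H_i$. Then
\[
\bar f_k\le\beta_k\big((1-\eps)\theta_k\big)+|\theta_k-\theta_i|+6\sqrt r .
\]
\end{claim}

\begin{proof}
Fix a regular bid vector $b$ of $k$, with $Z$ and $P$ as above, and a slice
$S=S(k,H_i,\ell)$. Consider the deviation in which $k$ bids $0$ on $H_k$, bids
$\max\{b_j,y_j\}$ for $j\in S\cap H'$, and keeps his other bids. For
$j\in S\cap H'$, let $I_j$ indicate that a bid $y_j$ of $k$ beats all the other
visitors of $j$. For $j\in S\setminus H'$ put $I_j=0$ and $y_j=0$. Let
$X=\avg_{j\in S}I_j$. By Lemma~\ref{lem:var}, $\Var X\le\sigma^2$.

If the bid for $j$ was raised and wins, then $I_j=1$. So the expected payment in
the deviation is at most $P+\avg_{j\in S}y_j\E I_j$.

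Suppose that $I_j=1$, that $i$ bids less than $y_j$, and that $k$ nevertheless
loses $j$. Then the winner is a stranger with a bid of at least $y_j>r$. This
stranger would also win if $k$ played $b$, so by regularity the event has
probability zero. Hence $k$ wins at least a fraction $X-X'$ of $S$, where $X'$ is
the fraction of items of $S$ that lie in $H'$ and for which $i$ bids at least
$y_j$. By Claim~\ref{cl:top}(i), $\E X'\le\sqrt r$. The outcome on the other
slices of $k$ is unchanged. By the Lipschitz property, his value is at least
\[
(X\oplus Z)-X'-(Z-Z^{-S}).
\]
Now Claim~\ref{cl:lin}(ii) yields
\[
\avg_{j\in S}\,(\theta(b)-y_j)\E I_j\le\Gamma(b)+4r+\sqrt r+\E[Z-Z^{-S}] .
\]
For $j\in S\cap H'$ we have $y_j<\theta_i$, and $I_j=1$ whenever all visitors bid
less than $y_j$. So $(\theta_i-y_j)\E I_j\ge f(j)$, and the left-hand side is at
least $\avg_{j\in S}f(j)-|\theta(b)-\theta_i|$. On the right-hand side,
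$\Gamma(b)\le\beta_k((1-\eps)\theta(b))\le\beta_k((1-\eps)\theta_k)$. Average
over $\ell\in[R]$. By~\eqref{eq:marg}, the last term contributes at most
$1/R\le\sqrt r$. Letting $\theta(b)$ tend to $\theta_k$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Partition $[0,1]^2$ into $C$ squares of side at most $\eps^2/4$. The \emph{color}
of a player $k$ with a home is the square that contains
$(\theta_k,\beta_k(\theta_k))$. Call a level $t\le L-1$ \emph{heavy} if at least
$\eps N_t$ of its players have $h_k\ge\eps$. For each heavy level choose a color
shared by at least $(\eps/C)N_t$ of these players.

Suppose that two heavy levels $s<t$ choose the same color. Take a player $i$ of
level $s$ with this color, and let $f$ be given by Claim~\ref{cl:top}. By
Lemma~\ref{lem:sample}, there is a player $k$ of level $t$ with the same color,
with $h_k\ge\eps$, and with
\[
\bar f_k\ge\bar f-\sqrt r\ge\beta_i(\theta_i)-7\sqrt r .
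\]
Combining this with Claims~\ref{cl:gap} and~\ref{cl:move}, we get
\begin{align*}
\eps^2\le\eps h_k
&\le\beta_k(\theta_k)-\beta_k\big((1-\eps)\theta_k\big)+4r\\
&\le\beta_k(\theta_k)-\beta_i(\theta_i)+|\theta_k-\theta_i|+17\sqrt r
\ \le\ \frac{\eps^2}2+\frac{17\eps^2}{40},
\end{align*}
a contradiction. So at most $C$ levels are heavy.

The sum of $w_kh_k$ over a heavy level is at most $1$, and over any other level
it is at most $2\eps$. In total it is at most $C+2\eps L\le3\eps L$. By
Claim~\ref{cl:lin}(i), the expected welfare of the real players is at most
$\E[\sum_kw_kZ_k(W_k)]+3\eps L+rL$. The dummies add at most $rL$, and
$2r\le\eps$.
\end{proof}

\subsection{Tight Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Take the XOS instance. Equilibria exist by Lemma~\ref{lem:exist}. In any
allocation, select for each real player $k$ a slice $S_k$ that attains the
maximum in $Z_k(W_k)$. The weights of these slices add up to $L$, and the sets
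$W_k$ are disjoint. So Lemma~\ref{lem:cover} with $J=\lambda=1$ gives
\[
\sum_kw_kZ_k(W_k)=\sum_k\mu(W_k\cap S_k)\le\mu\Big(\bigcup_kS_k\Big)
\le L\big(1-e^{-R/(R-1)}\big).
\]
By Lemma~\ref{lem:key} and~\eqref{eq:opt}, every equilibrium satisfies
\[
\frac{SW(\B)}{SW(\Opt)}\le\frac{1-e^{-R/(R-1)}+4\eps}{(1-\eps)^2}.
\]
As $\eps\to0$ we have $R\to\infty$, and the right-hand side tends to $1-1/e$.
Theorem~\ref{thm:upper} supplies the matching bound on the PoS.
\end{proof}

\begin{remark}\label{rem:grid}
Suppose that bids, in money, must lie in a grid $\{0,\kappa,2\kappa,\dots,K\}$
with $K\ge2$. If $\kappa\le r\min_j\mu(j)$, then the set of bids for every item is
fine. So the welfare bound of Theorem~\ref{thm:xos} also holds on all
sufficiently fine grids, where equilibria exist by Nash's theorem.
\end{remark}

\section{Submodular valuations}
\label{sec:sm}

We now use the second operation $\oplus$. Then $v_k(W)/w_k$ is the probability
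that $W$ meets the following random set: one uniform item from each slice of $k$,
together with a uniform item of his home that is included with probability
$1-\eps$, all chosen independently. So all players have coverage valuations.

\begin{theorem}\label{thm:sm}
There are coverage valuations such that, under every priority rule, every mixed
Nash equilibrium $\B$ satisfies $SW(\B)\le0.782\cdot SW(\Opt)$. This holds for
real bids, and for every grid $\{0,\kappa,\dots,K\}$ with $K\ge2$ and
sufficiently small $\kappa$. In particular, on these grids the PoS of the
instance is at least $1.278$.
\end{theorem}

\begin{proof}
Take the coverage instance, and let $o(1)$ refer to $\eps\to0$. By
Lemma~\ref{lem:key}, \eqref{eq:opt} and Remark~\ref{rem:grid}, it suffices to
find a constant $\alpha<0.782$ such that every allocation satisfies
$\sum_kw_kZ_k(W_k)\le(\alpha+o(1))L$. Write $x_{kS}=x_S(W_k)$ for the slices $S$
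of $k$.

Let $J=\lfloor\sqrt R\rfloor$ and $z_0=1/\sqrt J$. If a player has more than $J$
slices with $x_{kS}>z_0$, keep $J$ of them and discard the rest of his items.
This lowers $Z_k$ by at most $(1-z_0)^J=o(1)$. So we may assume that every player
has at most $J$ such slices. For $z\in[0,1]$ put
\[
p(z)=\sup_{\lambda\ge0}\big(1-e^{-\lambda}-z\lambda\big)=1-z+z\ln z
=\int_0^1(x-z)^+\,\frac{dx}x .
\]
We claim that, uniformly in $z\in[0,1]$,
\begin{equation}\label{eq:excess}
\sum_kw_k\sum_S(x_{kS}-z)^+\le\big(p(z)+o(1)\big)L .
\end{equation}
For $z<z_0$, the left-hand side is at most the total weight $L$, and
$p(z)=1-o(1)$. For $z\ge z_0$, select the slices with $x_{kS}>z$, and let their
weights add up to $\lambda L$. By Lemma~\ref{lem:cover}, the left-hand side is at
most
\[
L\big(1-e^{-\lambda/(1-J/R)}-z\lambda\big)\le L\,p\big((1-J/R)z\big).
\]
Since $p$ is uniformly continuous, \eqref{eq:excess} follows.

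Let $c=p(1/4)=\frac34-\frac14\ln4$, and define
\[
\psi(x)=\frac x4+\int_0^{3/4}\frac{(x-z)^+}{4(1-z)^2}\,dz=
\begin{cases}
-\frac14\ln(1-x), & 0\le x\le3/4,\\[2pt]
x-c, & 3/4\le x\le1 .
\end{cases}
\]
Then every real player satisfies
\begin{equation}\label{eq:psi}
Z_k=1-\prod_S(1-x_{kS})\le c+\sum_S\psi(x_{kS}).
\end{equation}
Indeed, if $x_{kS_1}\ge3/4$ for some $S_1$, then
$Z_k\le x_{kS_1}+\frac14\sum_{S\ne S_1}x_{kS}$, and we use $\psi(x)\ge x/4$.
Otherwise $Z_k=1-e^{-\lambda}$ with $\lambda=4\sum_S\psi(x_{kS})$, and
$1-e^{-\lambda}\le p(1/4)+\lambda/4$.

The function $\psi$ is a non-negative combination, of finite total mass, of the
functions $(x-z)^+$. So \eqref{eq:excess} and~\eqref{eq:psi} give
$\sum_kw_kZ_k\le(\alpha+o(1))L$, where
\[
\alpha=c+\int_0^1\psi(x)\,\frac{dx}x
=c\Big(1+\ln\frac34\Big)+\frac14+\frac14\sum_{d\ge1}\frac{(3/4)^d}{d^2}
=0.78198\ldots \qedhere
\]
\end{proof}

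\begin{remark}\label{rem:open}
We do not know whether the PoS for submodular valuations equals $e/(e-1)$. After
Lemma~\ref{lem:key}, our proofs bound the welfare of \emph{all} allocations of
the slices, and this step cannot give $1-1/e$ for submodular valuations. To see
why, give each player weight $1/R$ on each of the $R$ slices that he uses in
Lemma~\ref{lem:exist}. Every item is then used with total weight $1$, so this is
a solution of the configuration LP of value $L$. For submodular valuations, Feige
and Vondr\'ak~\cite{FV10} round any such solution to an allocation with at least
a $1-1/e+c_0$ fraction of its value, where $c_0>0$ is an absolute constant. This
applies to every submodular choice of $Z_k$ that gives a whole slice the value
$1$. A tight bound along these lines would have to exclude those allocations by
further equilibrium arguments.
\end{remark}

\section{Subadditive valuations}
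\label{sec:sa}

Here no new instance is needed. We show that all equilibria of the two-player
instance of~\cite{CKST16} are inefficient, as Hassidim et al.~\cite{HKMN11} did
for the AND-OR game.

\begin{theorem}\label{thm:sa}
The PoS of FPAs with subadditive valuations is exactly $2$, already for two
players.
\end{theorem}

\begin{proof}
There are $m\ge2$ items, and bids are measured in money. Player $1$ has value
$v=m^{-1/3}$ for every non-empty set. Player $2$ has value $2$ for the set of all
items and value $1$ for every other non-empty set. Both valuations are
subadditive, and $SW(\Opt)=2$. It is shown in~\cite[Section~4]{CKST16} that this
game has a mixed Nash equilibrium for every $v\in(1/m,1)$, when ties go to
player~$2$.

Let $\B$ be any equilibrium under any priority rule. Let $A$ be the event that
player $2$ wins all the items, and let $y_1,\dots,y_m$ be his random bids. His
expected utility is non-negative, so $\E[\mathbf 1_A\sum_jy_j]\le2$. Put
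$\tau=m^{-2/3}$, and choose an item $j$ uniformly at random. By Markov's
inequality,
\[
\Prb[A\text{ and }y_j\ge\tau]\le\frac2{m\tau}.
\]
Let player $1$ draw his bids from $B_1$, and then raise his bid for $j$ to $\tau$
if it is lower. He keeps every item that he won before and pays at most $\tau$
more. If $A$ occurs and $y_j<\tau$, his value rises from $0$ to $v$. Since the
deviation is not profitable,
\[
v\Big(\Prb[A]-\frac2{m\tau}\Big)\le\tau,
\qquad\text{that is,}\qquad \Prb[A]\le3m^{-1/3}.
\]
Outside $A$ the welfare is at most $1+v$. Hence
$SW(\B)\le1+v+\Prb[A]\le1+4m^{-1/3}$. Letting $m\to\infty$ shows that the PoS is
at least $2$, and Theorem~\ref{thm:upper} shows that it is at most $2$.
\end{proof}

\end{document}
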